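\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\PCA}{\boldsymbol{\Pi}^1_1\text{-}\mathsf{CA}_0}
\newcommand{\PPCA}{\boldsymbol{\Pi}^1_2\text{-}\mathsf{CA}_0}
\newcommand{\SSAC}{\boldsymbol{\Sigma}^1_2\text{-}\mathsf{AC}_0}
\newcommand{\PMI}{\boldsymbol{\Pi}^1_2\text{-}\mathsf{MI}}
\newcommand{\DET}{\Sigma^0_3\text{-}\mathrm{DET}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Th}{\operatorname{Th}}
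\newcommand{\rst}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[$\Sigma^0_3$ determinacy over arithmetical comprehension]{$\Sigma^0_3$ determinacy and monotone induction over arithmetical comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hachtman showed in $\PCA$ that lightface $\Sigma^0_3$ determinacy holds if and only if $\boldsymbol{\Pi}^1_2$ monotone induction has a $\beta$-model. We prove this equivalence in $\ACA$ and show that it is unprovable in $\WKL$. We also show that a set computes winning strategies for all $\Sigma^0_3$ games if and only if it computes the $\Pi^1_1$ diagram of such a model.
\end{abstract}

\maketitle

\section{Introduction}

Hachtman \cite{Ha} characterized lightface $\Sigma^0_3$ determinacy, over $\PCA$, by the existence of a countable coded $\beta$-model of $\boldsymbol{\Pi}^1_2$ monotone induction. Here we lower the base theory to $\ACA$, show that it cannot be lowered to $\WKL$, and identify the Turing degrees that compute the winning strategies.

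The study of determinacy in second order arithmetic goes back to Friedman \cite{Fr} and Steel \cite{St}, and Tanaka \cite{Ta} connected $\Sigma^0_2$ games with $\Sigma^1_1$ monotone induction. For $\Sigma^0_3$ games, whose determinacy is due to Davis \cite{Da}, upper and lower bounds were found by Welch \cite{We} and by Montalb\'an and Shore \cite{MS,MS2}. Welch then located the winning strategies in $L$ (see \cite{We2}), and Hachtman's theorem builds on that analysis. Later work has treated larger pointclasses \cite{AW,AK} and the connection with generalized recursion \cite{We3}. Some of the one-sided bounds are stated over $\RCA$ in \cite{AK}, but we know of no earlier proof of the exact lightface equivalence below $\PCA$.

For boldface determinacy the base theory is harmless, since the axiom implies $\PCA$. The lightface axiom $\DET$ only provides countably many strategies, and does not even imply that their Turing jumps exist. The reversal in \cite{Ha} moves a strategy into $L$ by Shoenfield's theorem and then passes to an admissible level containing it. In $\ACA$ we have to build the model from sets arithmetical in the strategy.

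To state the results we need two definitions. We assume that operators $\Phi$ on subsets of $\om$ satisfy $X\subseteq\Phi(X)$; replacing $\Phi(X)$ by $X\cup\Phi(X)$ changes no stage of an induction.

\begin{Definition}
An \emph{attempt} for $\Phi$ is a prewellorder $\preceq$ of a subset of $\om$ such that
\begin{equation}\label{eq:att}
 \{m\mid m\preceq n\}=\Phi(\{m\mid m\prec n\})\quad\text{for all $n$ in the field of $\preceq$.}
\end{equation}
The theory $\PMI$ is $\ACA$ together with the assertion that every monotone $\Pi^1_2$ operator, parameters allowed, has an attempt whose field $X$ satisfies $\Phi(X)=X$.
\end{Definition}

This theory includes $\PPCA$, and hence $\SSAC$ \cite[VII.6.9]{Si}. By transfinite induction, of any two attempts one is an initial segment of the other, and for monotone $\Phi$ the field of an attempt lies inside every fixed point. We use these facts only for operators defined over coded structures, for which $\ACA$ proves them.

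\begin{Definition}
A set $W$ is a \emph{code} for the $\om$-model $\M$ whose sets are the columns $(W)_i$. The \emph{$\Pi^1_k$ diagram} $D_k(W)$ is the set of tuples $(\varphi,i_1,\dots,i_n)$ such that $\varphi$ is a $\Pi^1_k$ formula in normal form and $\M\models\varphi((W)_{i_1},\dots,(W)_{i_n})$. An $\om$-model $\M$ of $\ACA$ is a \emph{$\beta$-model} if every tree in $\M$ that has a branch has one in $\M$.
\end{Definition}

\begin{Theorem}\label{thm:aca}
There is a $\Sigma^0_3$ game $\G$ for which $\ACA$ proves that the following are equivalent.
\begin{enumerate}
\item $\DET$.
\item $\G$ is determined.
\item There is a countable coded $\beta$-model of $\PMI$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:deg}
For $Z\subseteq\om$ the following are equivalent.
\begin{enumerate}
\item Every $\Sigma^0_3$ game has a winning strategy recursive in $Z$.
\item $\G$ has a winning strategy recursive in $Z$.
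\item $Z$ computes $D_1(W)$ for some code $W$ of a $\beta$-model of $\PMI$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:wkl}\leavevmode
\begin{enumerate}
\item Some $\om$-model of $\WKL+\DET$ satisfies ``there is no code $W$ of a $\beta$-model of $\PMI$ such that $D_2(W)$ exists''.
\item Some $\om$-model of $\WKL$ contains a code of a $\beta$-model of $\PMI$ and does not satisfy $\DET$.
\end{enumerate}
\end{Theorem}

Satisfaction in a coded model has two usual readings, which agree in $\ACA$. Simpson's definition \cite[VII.2.1]{Si} asks for a valuation of the instances of subformulas, and for a universal instance of $\PMI$ such a valuation computes $D_2(W)$. The other reading just relativizes the set quantifiers. By Theorem~\ref{thm:wkl}, Hachtman's equivalence is unprovable in $\WKL$ on either reading. So among the five standard subsystems, $\ACA$ is the weakest that proves it. We do not decide whether the intermediate statement, asking for $D_1(W)$ alone, is equivalent to $\DET$ over $\RCA$; Theorem~\ref{thm:deg} is proved in $\mathsf{ZFC}$.

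Our game follows Friedman \cite{Fr} and Welch \cite{We} in having theories as its plays. However, only Player II plays a theory, and Player I tries to guess it, somewhat as in the perfect set game of \cite{Da}. If there is no $\beta$-model of $\PMI$, then a winning strategy for either player gives an arithmetical definition of the wellfounded theories, and we can diagonalize. In place of $L$ we use \emph{ladders}, a variant of the ramified analytical hierarchy (compare \cite{BHP}) that needs only a fixed finite number of jumps at each step.

Section~\ref{sec:det} obtains strategies from a model. Section~\ref{sec:lad} gives two situations in which a ladder yields a model, and Section~\ref{sec:game} uses them to finish Theorem~\ref{thm:aca}. These three sections are carried out in $\ACA$. Sections~\ref{sec:deg} and~\ref{sec:wkl} prove Theorems~\ref{thm:deg} and~\ref{thm:wkl}.

\section{Winning strategies from $\beta$-models}\label{sec:det}

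For a nonempty tree $T\subseteq\om^{<\om}$ without terminal nodes, $G(A;T)$ is the game on $T$ that I wins when the play lies in $A$. We omit $T$ when it is $\om^{<\om}$. The tree $T_p$ consists of the nodes comparable with $p$. A \emph{quasistrategy for II in $T$} is a nonempty subtree without terminal nodes that keeps all of I's moves at each of its positions.

\begin{Theorem}\label{thm:strat}
Let $W$ code a $\beta$-model $\M$ of $\PMI$, and let $A$ be $\Sigma^0_3$. Then either I has a winning strategy for $G(A)$ that belongs to $\M$, or II has one recursive in $D_1(W)$.
\end{Theorem}

We use Hachtman's version of Davis's lemma.

\begin{Lemma}[{\cite[Lemma 2.2]{Ha}}]\label{lem:davis}
The following is provable in $\PMI$. Let $B\subseteq A\subseteq[T]$, where $B$ is $\boldsymbol{\Pi}^0_2$ and $A$ is $\boldsymbol{\Sigma}^0_3$. If I has no winning strategy in $G(A;T)$, then II has a quasistrategy $Q$ in $T$ such that $[Q]\cap B=\emptyset$ and I has no winning strategy in $G(A;Q)$.
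\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:strat}]
Write $A=\bigcup_kB_k$ with the $B_k$ uniformly $\Pi^0_2$. A strategy that is winning in $\M$ is really winning, so assume that in $\M$ Player I has none.

Work first in $\M$. Call $T$ \emph{safe} if for no $p\in T$ does I have a winning strategy in $G(A;T_p)$. Whenever I has no winning strategy in $G(A;T)$, II's nonlosing quasistrategy in $T$ exists and is safe, by $\PPCA$ and $\SSAC$. Let $H_0$ be this quasistrategy for $T=\om^{<\om}$.

Let $H$ be a family of sets indexed by the $k$-tuples $\bar p$ of positions. Say that $H^+$ \emph{refines $H$ at $k$} if, for all $\bar p$ and $p$,
\begin{itemize}
\item when $p\in H(\bar p)$, the set $H^+(\bar p,p)$ is a safe quasistrategy for II in $H(\bar p)_p$ with no branch in $B_k$;
\item when $p\notin H(\bar p)$, the set $H^+(\bar p,p)$ is empty.
\end{itemize}
This is a $\Pi^1_2$ condition. If each $H(\bar p)$ is empty or safe, then a refinement exists. Indeed, consider the game in which I names $\bar p$ and $p\in H(\bar p)$, II makes a dummy move, and then $G(A;H(\bar p)_p)$ is played. Player I has no winning strategy in it. Apply Lemma~\ref{lem:davis} to this game and $B_k$, and pass to the nonlosing quasistrategy.

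Now leave $\M$. Choose $i_0$ with $H_0=(W)_{i_0}$, and recursively let $H_{k+1}=(W)_{i_{k+1}}$ be the first column that refines $H_k$ at $k$ in $\M$. We approximate these indices recursively in $D_1(W)$. Put $i_0[s]=i_0$. Let $i_{k+1}[s]$ be the least $j<s$ for which none of the first $s$ columns is a counterexample to the $\Pi^1_2$ statement ``$(W)_j$ refines $(W)_{i_k[s]}$ at $k$'', or $s$ if there is no such $j$. By induction on $k$, we have $i_k[s]=i_k$ for large $s$. Write $H_k[s]=(W)_{i_k[s]}$.

Player II keeps a list $p_1,p_2,\dots$ of earlier positions, initially empty. On her $s$th turn, at position $q$, she appends $q$ to the list. She finds the largest $k$, at most the length of the list, for which some $l$ satisfies
\[
 q^\frown\la l\ra\in H_j[s](p_1,\dots,p_j)\quad\text{for all }j\le k.
\]
She plays the least such $l$ and cuts the list down to length $k$. The play stays in $H_0$, so $k=0$ always qualifies. This strategy is recursive in $D_1(W)$.

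We claim that in any play each entry of the list is eventually permanent. Suppose $\bar p=(p_1,\dots,p_k)$ is permanent, and consider only turns so late that the approximations to $i_0,\dots,i_{k+1}$ have settled. If an entry $p_{k+1}$ survives such a turn, the position lies in $H_{k+1}(\bar p,p_{k+1})$. This tree is contained in the earlier ones, has no terminal nodes, and permits all further moves of I. So the entry survives forever. If no entry $p_{k+1}$ survives, then on the next turn the current position $q\in H_k(\bar p)$ becomes $p_{k+1}$. It survives, because $H_{k+1}(\bar p,q)$ is a quasistrategy in $H_k(\bar p)_q$.

Thus for each $k$ the play is a branch of some $H_{k+1}(p_1,\dots,p_{k+1})$. Since $\M$ is a $\beta$-model, the play is not in $B_k$.
\end{proof}

\section{$\boldsymbol{\Pi}^1_2$ monotone induction from ladders}\label{sec:lad}

By a \emph{structure} we mean $\A=(D,<,\la r_a\ra_{a\in D})$, where $<$ linearly orders $D\subseteq\om$ with a least element $o$, and each $r_a$ is a subset of $\om$. The elements of $D$ are \emph{points}. The language has a sort for the integers, with arithmetic, a sort for the points, with $=$ and $<$, and the relation $n\in r_a$. In the prenex classes $\Sigma_k$ and $\Pi_k$, quantifiers of both sorts count. For a nonempty initial segment $I$ we write $\A|I$ for the restriction to $I$. A point $c>o$ also stands for the initial segment of its predecessors.

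Fix a large standard number $K$. Satisfaction for $\Sigma_K$ formulas is arithmetical in $\A$. Let $\Th(\A)$ be the set of $\Sigma_K$ sentences true in $\A$. A \emph{name} for a point is a parameter-free $\Sigma_K$ formula satisfied by that point alone, and $\A$ is \emph{named} if every point has a name.

Suppose $\A$ is named and $t=\Th(\A)$. Finitely many queries to $t$ decide whether a formula is a name, whether two names denote the same point, and whether a $\Sigma_K$ formula holds of given named points. Taking least names as points, we get a copy $\A[t]$ of $\A$ whose domain and $\Sigma_K$ satisfaction relation are uniformly truth-table reducible to $t$.

The proofs below define finitely many auxiliary relations over structures, quantifying over the sets $\{i\}^{r_a}$ by means of the pairs $(a,i)$. These definitions do not mention names, theories or $K$. We choose $K$ so that all of them, and their negations, are $\Sigma_{K-1}$, and ``definable'' refers to such formulas.

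\begin{Definition}
A structure $\A$ is a \emph{ladder} if $r_o=\emptyset$ and, for each $a>o$, $\A|a$ is named and $r_a=\Th(\A|a)$. A \emph{rung} is the theory $t$ of a named ladder. It is \emph{wellfounded} if $\A[t]$ is. A rung \emph{occurs in} a ladder if it is one of the sets $r_a$.
\end{Definition}

Being a rung is an arithmetical property. A rung $t$ computes every set that is $\Sigma_K$-definable with parameters over $\A[t]$. In particular, in every ladder,
\begin{equation}\label{eq:jump}
 b<a\ \Longrightarrow\ r_b'\le_T r_a .
\end{equation}

\begin{Lemma}\label{lem:comp}
Let $s,t$ be rungs, with $s$ wellfounded. Then $s=t$, or $s$ occurs in $\A[t]$, or $t$ occurs in $\A[s]$, or else $\A[t]$ has a proper initial segment that is isomorphic to an initial segment of $\A[s]$ and whose complement has no least point.
\end{Lemma}

\begin{proof}
Match a point $a$ of $\A[s]$ with a point $b$ of $\A[t]$ when $r_a=r_b$. Matched points have isomorphic restrictions below them. So by \eqref{eq:jump} the matching is an isomorphism between initial segments $I$ of $\A[s]$ and $J$ of $\A[t]$. Let $s_1$ be their common theory. Either $I$ is everything and $s_1=s$, or $s_1=r_a$ for the least $a\notin I$. If $J$ is everything, then $t=s_1$. If there is a least $b\notin J$, then $r_b=s_1$, and since $b$ is unmatched, $s_1=s$.
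\end{proof}

It follows that occurrence wellorders the wellfounded rungs.

\begin{Definition}
Let $I$ be an initial segment of a ladder. Put
\[
 \M_I=\{X\mid X\le_T r_a\text{ for some }a\in I\}.
\]
A \emph{ranking} of a tree $T$ is a set $R$ such that for each $p\in T$ the column $(R)_p$ is $r_{a(p)}$ for some point $a(p)$, and $a(q)<a(p)$ whenever $q\in T$ properly extends $p$. The tree is \emph{ranked in $I$} if it has a ranking in $\M_I$.

We call $I$ \emph{closed} if $I$ is wellfounded, $\M_I$ is a $\beta$-model of $\PMI$, and every wellfounded tree in $\M_I$ is ranked in $I$. A wellfounded rung $s$ is \emph{short} if no initial segment of $\A[s]$, proper or not, is closed.
\end{Definition}

The model $\M_I$ has a code arithmetical in the ladder and $I$. By \eqref{eq:jump}, a ranking recursive in $r_a$ uses only points $\le a$. So a tree ranked in a wellfounded $I$ is wellfounded. We write $T^p=\{q\mid p^\frown q\in T\}$.

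\begin{Lemma}\label{lem:beta}
Let $I$ be a wellfounded initial segment of a ladder $\B$, with no greatest point. Suppose that for each tree $T\in\M_I$ there is $d\in I$ such that every $T^p$ that is ranked in $I$ is ranked in $d$. Then $\M_I$ is a $\beta$-model of $\ACA$, and its wellfounded trees are ranked in $I$.
\end{Lemma}

\begin{proof}
By \eqref{eq:jump}, $\M_I\models\ACA$. Given $T$, take $d$ as in the hypothesis and large enough that $T\in\M_d$. The set $S$ of $p\in T$ with $T^p$ ranked in $d$ is recursive in $r_d$.

Suppose $p\in T$ and all its immediate successors are in $S$. Since $r_d$ computes the satisfaction relation of a copy of $\B|d$, it can search for a ranking in $\M_d$ of each $T^{p^\frown\la l\ra}$. Combine these and assign $r_d$ to the root. This is a ranking of $T^p$ recursive in $r_d$, so $p\in S$ by the choice of $d$. Hence either $T$ is ranked in $I$, or $T\setminus S$ contains a branch recursive in $r_d$.
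\end{proof}

\begin{Lemma}\label{lem:unnamed}
If $\B$ is a wellfounded ladder that is not named, then some proper initial segment of $\B$ is closed.
\end{Lemma}

\begin{proof}
Let $I$ be the set of points with names; it contains $o$. If $b<c$ and $c\in I$, then a name for $b$ in $\B|c$, relativized using a name for $c$, names $b$ in $\B$. So $I$ is the set of predecessors of some point $a$.

Suppose a $\Pi_{K-2}$ formula, with parameters from $I$ and $\om$, is satisfied by some tuple of points. The lexicographically least such tuple is $\Pi_{K-1}$-definable from the parameters, so its coordinates have names. By the Tarski--Vaught argument, $\B|a\prec_{\Sigma_{K-1}}\B$. In particular $I$ has no greatest point.

Let $T\in\M_a$ be a tree. By elementarity, if $T^p$ is ranked in some point of $\B$, then it is ranked in $a$. The existence of a point with this property of $a$ reflects to $\B|a$. So Lemma~\ref{lem:beta} applies.

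Similarly, a set definable over $\B|a$ is recursive in $r_a$ and has the same definition over $\B$. The statement that the set so defined is recursive in some $r_b$ reflects, so the set lies in $\M_a$. Given a monotone $\boldsymbol{\Pi}^1_2$ operator $\Phi$ of $\M_a$, apply this to the union of all attempts for $\Phi$ in $\M_a$. (With a universal $\Pi^1_2$ formula, one definition serves for all $\Phi$.) The union is the longest attempt in $\M_a$. If $X$ is its field, then also $\Phi(X)\in\M_a$. So $\Phi(X)=X$, since otherwise the attempt could be lengthened.
\end{proof}

The second source of closed segments is an illfounded ladder in which descending sequences are hard to find. The use of overspill in the next proof comes from Welch \cite{We}. The monotone approximations to $\Phi$, and the use of their fixed points, come from \cite[Section 3]{Ha}, which credits Martin \cite{Ma}.

\begin{Theorem}\label{thm:cut}
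Let $J$ be a wellfounded proper initial segment of a ladder $\B$, whose complement has no least point. Suppose $Z$ computes the $\Sigma_K$ satisfaction relation of $\B$ and each subset of $\om$ that is $\Sigma_K$-definable with parameters over $\B|J$. If $\B$ has no descending sequence recursive in $Z$, then $J$ is closed.
\end{Theorem}

\begin{proof}
Call the points outside $J$ \emph{nonstandard}, and put $\M=\M_J$. Every nonempty $Z$-r.e.\ set of points has a least element. So $J$ has no greatest point, and we have:
\begin{itemize}
\item \emph{Overspill}: a $Z$-r.e.\ set disjoint from $J$ omits all sufficiently low nonstandard points.
\item \emph{Underspill}: a $Z$-r.e.\ set containing all sufficiently low nonstandard points meets $J$.
\end{itemize}

\begin{Claim}\label{cl:stab}
Let $S_c\subseteq\om$ be uniformly definable over $\B|c$ from parameters in $J$, for $c$ above these parameters. If $S_c$ increases with $c$, or decreases with $c$, then $S_d=S_c$ for some $d\in J$ and some nonstandard $c$.
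\end{Claim}

\begin{proof}
By taking complements we may assume that $S_c$ increases. The set $S=\bigcup_{c\in J}S_c$ is recursive in $Z$. By overspill applied to $\{c\mid S_c\not\subseteq S\}$, we have $S_c=S$ for all sufficiently low nonstandard $c$. Fix such a $c$. The set $\{d\mid S_d=S_c\}$ is definable in $\B$, so underspill applies to it.
\end{proof}

Applied to $S_c=\{p\mid T^p\text{ is ranked in }c\}$, the claim gives the hypothesis of Lemma~\ref{lem:beta}. It remains to prove $\PMI$ in $\M$.

Let $\Phi$ be a monotone $\Pi^1_2(z)$ operator of $\M$, where $z\le_T r_a$ and $a\in J$. From now on $b,c,d$ range over points above $a$. There are trees $T(n,X,Y)$, uniformly recursive in $z,X,Y$, such that for $X\in\M$,
\[
 n\notin\Phi(X)\iff T(n,X,Y)\text{ is ranked in $J$ for some }Y\in\M.
\]
For arbitrary $X$, say that a point $e$ \emph{rejects} $(n,X)$ if $n\notin X$ and $r_e$ computes sets $X_1\supseteq X$ and $Y$ together with a ranking of $T(n,X_1,Y)$. Put
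\[
 \Phi_c(X)=\{n\mid\text{no $e<c$ rejects }(n,X)\}.
\]
Each $\Phi_c$ is monotone, $X\subseteq\Phi_c(X)$, and $\Phi_c(X)$ decreases with $c$. For $X\in\M$, monotonicity of $\Phi$ gives $\Phi(X)=\bigcap_{b\in J}\Phi_b(X)$. Therefore
\begin{equation}\label{eq:sand}
 \Phi_c(X)\subseteq\Phi(X)\subseteq\Phi_b(X)\qquad(X\in\M,\ b\in J,\ c\notin J).
\end{equation}
By Claim~\ref{cl:stab}, $\Phi(X)=\Phi_b(X)$ for all large $b\in J$, so $\Phi(X)\in\M$.

A \emph{true attempt} is an attempt for $\Phi$ that belongs to $\M$. Suppose, for a contradiction, that no true attempt has a fixed point of $\Phi$ as its field. The union $\trianglelefteq$ of the true attempts is a prewellorder definable over $\B|J$, so it and its field are recursive in $Z$. If $X$ is the field of a true attempt, then placing $\Phi(X)\setminus X$ on top gives a longer true attempt. Hence, for such $X$,
\begin{equation}\label{eq:next}
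 n\in\Phi(X)\setminus X\ \Longrightarrow\ \Phi(X)=\{m\mid m\trianglelefteq n\}.
\end{equation}

The sets $F_c=\bigcap\{Y\in\M_c\mid\Phi_c(Y)=Y\}$ decrease with $c$. Choose $d_0\in J$ and a nonstandard $c_0$ with $F_{d_0}=F_{c_0}$, and call this set $F$. Then $F\in\M$ and $\Phi_{d_0}(F)=F$, so $\Phi(F)=F$. Thus the field $X$ of any true attempt is a proper subset of $F$. By the definition of $F_c$, this implies
\begin{equation}\label{eq:moves}
 \Phi_c(X)\ne X\quad\text{for every nonstandard }c\le c_0.
\end{equation}

For $b\le c$, a \emph{$(b,c)$-attempt} is a linear preorder in $\M_b$ whose tree of strictly descending sequences is ranked in $b$, and which satisfies \eqref{eq:att} for both $\Phi_b$ and $\Phi_c$. It is then a $(b',c)$-attempt whenever $b\le b'\le c$. Let $X(b,c)$ be the union of the fields of the $(b,c)$-attempts.

If $b\in J$ and $c\notin J$, then the $(b,c)$-attempts are true attempts, by \eqref{eq:sand}. Their union is an initial segment of the union of all $(b,b)$-attempts, which is a prewellorder recursive in $r_b$. So their union belongs to $\M$, and is a true attempt with field $X(b,c)$.

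\begin{Claim}\label{cl:max}
For each nonstandard $c$ there is $d\in J$ such that $X(b,c)=X(d,c)$ for all $b\in J$ above $d$.
\end{Claim}

\begin{proof}
The set of $b\le c$ for which $X(b,c)$ is not an initial segment of $\trianglelefteq$ is $Z$-r.e.\ and disjoint from $J$. So $X(b,c)$ is an initial segment for all sufficiently low nonstandard $b$. These segments shrink as $b$ decreases, and $\trianglelefteq$ is wellfounded. So they have a constant value $X(b_1,c)$ on the sufficiently low nonstandard $b$. Apply underspill to $\{b\le c\mid X(b,c)=X(b_1,c)\}$.
\end{proof}

Call $(b,e,m,n)$ \emph{good for $c$} if $b\le e<c$ and, with $X=X(b,c)$,
\[
 n\in\Phi_c(X)\setminus X,\qquad m\trianglelefteq n,\qquad e\text{ rejects }(m,X).
\]
This relation is recursive in $Z$.

\begin{Claim}
Let $c\le c_0$ be nonstandard. Then some quadruple is good for $c$, and in every such quadruple $e$ is nonstandard.
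\end{Claim}

\begin{proof}
Suppose a good quadruple has $e\in J$. Then $b\in J$, so $X$ is the field of a true attempt. By \eqref{eq:sand} and \eqref{eq:next}, $m\in\Phi(X)$. So no point of $J$ rejects $(m,X)$, a contradiction.

For existence, take $d$ from Claim~\ref{cl:max} and put $X=X(d,c)$. By \eqref{eq:moves} there is $n\in\Phi_c(X)\setminus X$. If $\Phi_c(X)=\Phi(X)$, then the true attempt with field $\Phi(X)$ is a $(b,c)$-attempt for all large $b\in J$, contrary to the choice of $d$. So there is $m\in\Phi(X)\setminus\Phi_c(X)$, and $m\trianglelefteq n$ by \eqref{eq:next}. Some $e<c$ rejects $(m,X)$. It is nonstandard because $m\in\Phi(X)$, so $(d,e,m,n)$ is good.
\end{proof}

Starting from $c_0$, search for a quadruple good for $c_i$, and let $c_{i+1}$ be its second coordinate. This descending sequence is recursive in $Z$, contrary to hypothesis.
\end{proof}

\begin{Corollary}\label{cor:comp}
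Let $s$ be a short rung, and let $t$ be a rung such that $\A[t]$ has no descending sequence recursive in $s\oplus t$. Then $s=t$, or $s$ occurs in $\A[t]$, or $t$ occurs in $\A[s]$.
\end{Corollary}

\begin{proof}
In the last case of Lemma~\ref{lem:comp}, Theorem~\ref{thm:cut} with $Z=s\oplus t$ would give a closed initial segment of $\A[s]$.
\end{proof}

\section{Closed segments from determinacy}\label{sec:game}

Fix $N\ge1$ such that $t^{(N)}$ uniformly decides whether $t$ is a rung. Let $\mu_t(n)$ be the largest of the convergent values $\{i\}^t(n)$ with $i\le n$, or $0$ if there are none. Define $x_t\in\om^\om$ by
\[
 x_t(n)=\la t\rst n,\ t'\rst n,\ \dots,\ t^{(N)}\rst n,\ \mu_t(n)\ra,
\]
where tuples are coded so that $x_t(n)\ge\mu_t(n)$. Then $x_t$ eventually dominates every function recursive in $t$, and $C=\{x_t\mid t\text{ is a rung}\}$ is $\Pi^0_2$. For $x\in C$ let $t_x$ be the rung with $x=x_{t_x}$.

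\begin{Definition}
In round $n$ of the game $\G$, Player I plays
\[
 g(n)\in\om\cup\{*\},\qquad u(n)\in\{0,1,*\},\qquad v(n)\in\om,
\]
and then Player II plays $x(n),y(n)\in\om$. We say that $x$ is \emph{guessed} if $g(n)=x(n)$ for all but finitely many $n$. Player I wins if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $x\notin C$.
\item[(b)] $x\in C$ is guessed, and no tail of $y$ is a descending sequence in $\A[t_x]$.
\item[(c)] $x\in C$ is not guessed, and $\A[t_x]$ has a descending sequence recursive in $x\oplus u\oplus v$.
\end{enumerate}
\end{Definition}

The last clause of (c) is $\Sigma^0_3$, and every other clause is $\Sigma^0_2$ or $\Pi^0_2$. So, with moves coded by integers, $\G$ is a $\Sigma^0_3$ game.

\begin{Theorem}\label{thm:rev}
If $\G$ is determined, then some wellfounded rung is not short.
\end{Theorem}

We treat the two players in turn. Let $\sigma$ be a strategy for I, and let $p,q\in\om^{<\om}$ have the same length. Let II play against $\sigma$ by beginning $x$ with $p$ and $y$ with $q$, and afterwards taking $y(n)=0$ and $x(n)=g(n)$, or $x(n)=0$ if $g(n)=*$. Call the resulting real $x_{p,q}$.

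Say that $(p,q)$ is \emph{secure} if $x_{p,q}\in C$ and, whenever II plays $(x_{p,q},y)$ with $y\supset q$, all of $\sigma$'s guesses from round $|q|$ on are right. Only finite parts of $y$ matter, so this is arithmetical in $\sigma$.

\begin{Lemma}\label{lem:I}
Let $\sigma$ be winning for I. A rung $t$ is wellfounded if and only if $x_t=x_{p,q}$ for some secure $(p,q)$.
\end{Lemma}

\begin{proof}
Suppose $(p,q)$ is secure and $x_t=x_{p,q}$. If $f$ were descending in $\A[t]$, then II would defeat $\sigma$ by playing $(x_t,q^\frown f)$.

Conversely, let $t$ be wellfounded. Against any $(x_t,y)$, Player I can win only by (b). There must then be a $q$ such that, for all $y\supset q$, no guess from round $|q|$ on is wrong. For otherwise successive finite extensions give a $y\le_T\sigma\oplus x_t$ with infinitely many wrong guesses. With $p=x_t\rst|q|$, induction gives $x_{p,q}=x_t$, and $(p,q)$ is secure.
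\end{proof}

Now let $\tau$ be winning for II. Against an infinite sequence $\pi$ of moves of I, it produces some $x\in C$, and we write $\B(\pi)=\A[t_x]$. Whether $a$ is a point of $\B(\pi)$, and whether $n\in r_a$, is settled by a finite part of $\pi$.

Let $p$ be a finite sequence of moves of I. A \emph{quiet continuation} of $p$ is a $\pi\supset p$ with $u(n)=*$ for all $n\ge|p|$. Let $\B_p$ be the ladder produced against $p$ followed by $(*,*,0)$ forever. Call $(p,a)$ a \emph{certificate} for the rung $s$ if, for every quiet continuation $\pi$ of $p$, $a$ is a point of $\B(\pi)$ and $r_a=s$. This $s$ can be read off from $\B_p$. So it is uniformly recursive in $\tau$, and the set of certificates is arithmetical in $\tau$.

\begin{Lemma}\label{lem:II}
Let $\tau$ be winning for II.
\begin{enumerate}
\item Every rung with a certificate is wellfounded.
\item Every short rung has a certificate.
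\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $(p,a)$ be a certificate for $s$, and suppose $f$ is descending in $\A[s]$. Continue $p$ with $g(n)=u(n)=*$, playing $f$ on $v$. In the resulting ladder $\B$ we have $\A[s]\cong\B|a$. The isomorphism sends a name to the point that it names in $\B|a$, so it is recursive in $x$. Thus (c) holds, which is impossible.

(2) Suppose $s$ is short and has no certificate. We build $\pi$ by finite extensions. From any $p$, each of the following requirements can be ensured by a finite part of a quiet continuation.
\begin{itemize}
\item For a given $a$: either $a$ is not a point, or $r_a\ne s$. This is possible because $(p,a)$ is not a certificate for $s$.
\item For a given rung $s_1$ that equals $s$ or occurs in $\A[s]$: $t_x\ne s_1$. Take a quiet continuation with $g(n)=x_{s_1}(n)$ for $n\ge|p|$. If it gave $t_x=s_1$, then I would win by (b). So it gives $t_x\neq s_1$, and a finite part of it already shows this.
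\end{itemize}
Meet these requirements in turn, by a search recursive in $\tau\oplus s$. After each step, add a round in which $g(n)=*$ and $u(n)$ is the next bit of $s$. In the resulting run $x$ is not guessed, and $s\oplus t_x\le_T x\oplus u$. Since (c) fails, Corollary~\ref{cor:comp} applies to $s$ and $t_x$. But the requirements exclude all three of its conclusions.
\end{proof}

\begin{Remark}\label{rem:local}
Let $s$ be short. To get $x_s=x_{p,q}$ for some $(p,q)$, or to get that $s$ occurs in some $\B_p$, we needed only that the strategy wins the runs recursive in its join with a set arithmetical in $s$. This will be used in Section~\ref{sec:wkl}.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Suppose every wellfounded rung is short. Whichever player wins, Lemma~\ref{lem:I} or Lemma~\ref{lem:II}, with arithmetical comprehension, gives a sequence listing exactly the wellfounded rungs. Delete repetitions, order the rungs by occurrence, and add a least point carrying $\emptyset$. In the resulting structure $\mathfrak U$, the part below the point carrying $s$ is isomorphic to $\A[s]$. So $\mathfrak U$ is a wellfounded ladder.

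If $\mathfrak U$ were named, then $\Th(\mathfrak U)$ would be a wellfounded rung. It would occur in $\mathfrak U$, and so compute its own jump. Hence Lemma~\ref{lem:unnamed} gives a point $a$ whose predecessors form a closed segment. Then $r_a$ is wellfounded and not short, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aca}]
Clearly (1) implies (2). Under (2), Theorem~\ref{thm:rev} gives a closed segment $I$, and $\M_I$ witnesses (3). Finally, (3) implies (1) by Theorem~\ref{thm:strat}.
\end{proof}

\section{Diagrams from winning strategies}\label{sec:deg}

From here on we work in $\mathsf{ZFC}$, so $\G$ is determined \cite{Da}. Let $s_*$ be the first wellfounded rung that is not short. The rungs occurring in $\A[s_*]$ are exactly the short ones, and the whole of $\A[s_*]$ is closed. So the sets recursive in short rungs form a $\beta$-model $\M_*$ of $\PMI$.

Player II wins $\G$. For otherwise Theorem~\ref{thm:strat} gives I a winning strategy in $\M_*$, and by Lemma~\ref{lem:I} this strategy computes $s_*\notin\M_*$. So Theorem~\ref{thm:deg} follows from Theorem~\ref{thm:strat} and the next result.

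\begin{Theorem}\label{thm:diag}
Every winning strategy $\tau$ for II in $\G$ computes $D_1(W)$ for some code $W$ of $\M_*$.
\end{Theorem}

We first reduce the problem to finding indices in the limit. The argument is a Henkin construction with finite injury, of a kind familiar in computable model theory. We use Kondo's theorem, that $\Pi^1_1$ relations can be uniformized by $\Pi^1_1$ relations, which is provable in $\PCA$ \cite[\S VI.2]{Si}. Applied to a universal formula, it gives the uniformizing formula effectively.

\begin{Lemma}\label{lem:henkin}
Let $\M=\{X_0,X_1,\dots\}$ be an $\om$-model of $\PCA$, and let $\Theta_j$ be the set of $\Sigma^1_2$ formulas true in $\M$ of $(X_0,\dots,X_{j-1})$. Suppose each $\Theta_j$ is recursive in $Z$, and $Z'$ computes a sequence of $Z$-indices for them. Then $Z$ computes $D_1(W)$ for some code $W$ of $\M$.
\end{Lemma}

\begin{proof}
There are sets $\Theta_j[s]$, uniformly recursive in $Z$, with $\Theta_j[s]=\Theta_j$ for large $s$ and $\Theta_0[s]=\Theta_0$ for all $s$. To get them, approximate the indices by the limit lemma. Answer a query about $\Theta_j[s]$ by waiting for an $s'\ge s$ such that the $s'$th approximate index answers it within $s'$ steps.

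We build a growing finite set $\delta$ of $\Pi^1_1$ formulas and their negations in set variables $w_0,w_1,\dots$. We also keep a finite list $v_0,v_1,\dots$ of distinct variables, where $v_j$ is intended to denote $X_j$. Both start out empty. At stage $s$, call $\delta$ \emph{$k$-consistent} if the list has length at least $k$ and, for each $j\le k$, the formula obtained from $\bigwedge\delta$ by existentially quantifying all variables except $v_0,\dots,v_{j-1}$ belongs to $\Theta_j[s]$. Stage $s$ has two steps.
\begin{enumerate}
\item Add to $\delta$ either the $s$th $\Pi^1_1$ formula or its negation, so that the result is $k$-consistent for $k$ as large as possible. Cut the list down to length $k$.
\item Write $\bigwedge\delta$ as $(\exists w)\psi$, with $\psi$ a $\Pi^1_1$ formula and $w$ a new variable. Let $\psi^*$ uniformize $\psi$, selecting values of all the other variables from those of $v_0,\dots,v_{k-1}$. Add $\psi^*$ to $\delta$ and append a new variable $v_k$ to the list, provided the result is $(k+1)$-consistent. Otherwise change nothing.
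\end{enumerate}
Since $\Theta_0[s]$ is correct, $0$-consistency can always be maintained.

Each entry of the list is eventually permanent. Suppose $v_0,\dots,v_{k-1}$ are permanent and the approximations to $\Theta_0,\dots,\Theta_{k+1}$ have settled. If step 1 leaves a list of length exactly $k$, then step 2 succeeds. So the stage ends with $\delta$ really satisfiable in $\M$ under $v_j=X_j$ for $j\le k$. One of the two choices in step 1 always preserves this, and step 2 checks it. So $v_k$ is never removed.

Consequently, for every $k$, every finite stage of $\delta$ is satisfiable with the permanent $v_j$ denoting $X_j$ for $j<k$. At the moment the permanent $v_k$ was appended, $\delta$ had exactly one such solution, because of $\psi^*$. By uniqueness these solutions extend one another. Their union assigns a member $(W)_i$ of $\M$ to each $w_i$, takes every $X_j$ as a value, and satisfies every formula ever put into $\delta$. So the construction decides $D_1(W)$.
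\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
If $s_*\le_T\tau$, then $\tau$ computes the satisfaction relation of $\A[s_*]$, and hence a code for $\M_*$ with its $\Pi^1_1$ diagram. So assume $s_*\not\le_T\tau$. By Lemma~\ref{lem:II}, the wellfounded rungs recursive in $\tau$ are then exactly the short ones.

In this proof we consider only sequences $\pi$ of moves of I in which $u$ is the characteristic function of the graph of $\tau$. Their finite initial segments are \emph{conditions}. Call $(p,a)$ \emph{stable} if $a$ is a point other than the least in $\B(\pi)$ for all $\pi\supset p$, and $r_a$ does not depend on $\pi$. Write $r(p,a)$ for this rung. Stability is $\Pi^0_1(\tau)$, and $r(p,a)$ is uniformly recursive in $\tau$.

The proof of Lemma~\ref{lem:II} applies with these continuations in place of quiet ones, since $u$ now computes every short rung. It shows that each $r(p,a)$ is wellfounded, and so short. It also shows that for each short $s$ and each condition $p$ there is a stable $(q,a)$ with $q\supseteq p$ and $r(q,a)=s$. Hence every condition extends to a $\pi$ for which $\B(\pi)$ has an initial segment isomorphic to $\A[s_*]$. Call such a $\pi$ \emph{full}.

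\begin{Claim}\label{cl:index}
From a stable $(p,a)$, the jump $\tau'$ computes a $\tau$-index for the $\Sigma^1_2$ theory of $z=r(p,a)$ in $\M_*$.
\end{Claim}

\begin{proof}
Write the $k$th $\Sigma^1_2$ statement about $z$ as ``$T_k(z,Y)$ is wellfounded for some $Y$''. In a ladder in which $z$ occurs, say that the triple $w=(k,n,i)$ \emph{holds at} $b$ if
\begin{itemize}
\item $b$ is the least point above the one carrying $z$ such that $T_k(z,Y)$ is ranked in $b$ for some $Y\in\M_b$, and
\item the $n$th bit of $r_b$ is $i$.
\end{itemize}
Let $S$ be the set of triples that hold somewhere in $\A[s_*]$. Since $\A[s_*]$ is closed, the $k$th statement is true in $\M_*$ exactly when $(k,0,0)$ or $(k,0,1)$ is in $S$. So it suffices to find an index for $S$.

Say that a condition $q$ \emph{verifies} a statement about $\B(\pi)$ if the part of $t_x$ revealed by $\tau$ against $q$ already shows it to be true. Let $E$ be the least set of triples that contains $w$ whenever some $q\supseteq p$ verifies either
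\begin{itemize}
\item ``$w$ holds nowhere'', or
\item ``$w'$ holds at $c$, and $w$ holds at no point below $c$'', for some $c$ and some $w'\in E$.
\end{itemize}
The set $E$ is uniformly $\tau$-r.e. By induction on its generation, it is disjoint from $S$. Indeed, extend $q$ to a full $\pi$. If $w\in S$, then $w$ holds in the copy of $\A[s_*]$ inside $\B(\pi)$. This rules out the first clause, and in the second it puts $c$ in that copy, so that $w'\in S$.

Let $P$ be the $\tau$-r.e.\ set of pairs $(q,c)$ such that $q\supseteq p$, and either $c=\infty$ or $q$ verifies that some member of $E$ holds at $c$. Here $\infty$ is regarded as above every point. Say that $(q',c')$ \emph{undercuts} $(q,c)$ if $q'\supseteq q$ and $q'$ verifies that $c'$ is a point below $c$.

Some $(q,c)\in P$ is undercut by no member of $P$. Otherwise we could keep undercutting, recursively in $\tau$, and insert a round with $g(n)=*$ after each step. This gives a descending sequence in $\B(\pi)$ recursive in $u$, so I wins by (c). The jump $\tau'$ can find such a pair $(q,c)$.

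For $\pi\supset q$, let $S_\pi$ be the set of triples that hold below $c$ in $\B(\pi)$. A triple outside $S_\pi$ belongs to $E$, by the definition of $E$. A triple in $S_\pi\cap E$ would give a member of $P$ undercutting $(q,c)$. So $S_\pi$ is the complement of $E$, whatever $\pi\supset q$ is. In particular $S\subseteq S_\pi$.

Conversely, suppose $(k,n,i)$ holds at $b<c$ in $\B(\pi)$, and let $q'\supseteq q$ verify this. For every $\pi'\supset q'$, the bits of $r_b$ can be read from the triples in $S_{\pi'}=S_\pi$ with first coordinate $k$. So $(q',b)$ is stable, $r_b$ is short, and $(k,n,i)\in S$.

Thus $S=S_\pi$. Taking for $\pi$ the continuation of $q$ with $g(n)=*$ and $v(n)=0$, we obtain a $\tau$-index for $S$.
\end{proof}

The members of $\M_*$ are exactly the sets $f^{-1}(r(p,a))$ with $(p,a)$ stable and $f$ primitive recursive. This is because a set recursive in one rung is definable, using a name, over the ladder of the next. So $\tau'$ computes $\tau$-indices for an enumeration $X_0,X_1,\dots$ of $\M_*$. Since $\tau'$ decides equality of such sets, it also finds $f$ and a stable $(p,a)$ with $X_0\oplus\dots\oplus X_{j-1}=f^{-1}(r(p,a))$. Claim~\ref{cl:index} now gives the hypothesis of Lemma~\ref{lem:henkin}.
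\end{proof}

The next lemma is an instance of an argument of Richter \cite{Ri}.

\begin{Lemma}\label{lem:cone}
If $\M$ is a countable $\om$-model of $\PPCA$ and $Y\notin\M$, then $Y\not\le_T D_1(W)$ for some code $W$ of $\M$.
\end{Lemma}

\begin{proof}
List $\M$ by finite extensions, taking care to include every member. A finite list $\bar X$ determines the part of the diagram that mentions only its columns. At step $i$, extend $\bar X$ if possible so that this part yields a convergent computation $\{i\}(n)\ne Y(n)$. Suppose this is impossible and $\{i\}^{D_1(W)}=Y$. Then $n\in Y$ if and only if some extension of $\bar X$ in $\M$ yields the output $1$ on input $n$. So $Y$ is $\Sigma^1_2(\bar X)$ over $\M$, and $Y\in\M$, a contradiction.
\end{proof}

\begin{Corollary}\label{cor:least}
The sets recursive in every winning strategy for $\G$ are exactly the members of $\M_*$. Every countable $\beta$-model of $\PMI$ includes $\M_*$. No winning strategy for $\G$ belongs to $\M_*$, and none has least Turing degree.
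\end{Corollary}

\begin{proof}
By Lemma~\ref{lem:II}, each winning strategy computes all members of $\M_*$. By Theorem~\ref{thm:strat} and Lemma~\ref{lem:cone}, a set recursive in all winning strategies lies in every countable $\beta$-model of $\PMI$. This proves the first two assertions. A strategy of least degree would lie in $\M_*$, and a winning strategy in $\M_*$ would compute its own jump.
\end{proof}

\section{Failure of the equivalence over $\WKL$}\label{sec:wkl}

For the first part of Theorem~\ref{thm:wkl} we find one set that every $\Pi^1_2$ diagram computes, and then build an $\om$-model that omits it.

\begin{Lemma}\label{lem:two}
There is a set $Y_*\notin\M_*$ that is recursive in $D_2(W)$ whenever $W$ codes a $\beta$-model of $\PMI$.
\end{Lemma}

\begin{proof}
By \cite[Theorem 2.1]{Ha}, if I has no winning strategy in a $\Sigma^0_3$ game, then over any $\beta$-model of $\PMI$ some winning strategy for II is $\Delta^1_3$-definable without parameters. Let $Y_*$ be the graph of such a strategy for $\G$ and $\M_*$. Then $Y_*\notin\M_*$ by Corollary~\ref{cor:least}.

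Let $W$ code a $\beta$-model $\N$ of $\PMI$, so that $\M_*\subseteq\N$. If $s_*\in\N$, then $Y_*\in\N$, since $Y_*$ is arithmetical in $s_*$. Otherwise the wellfounded rungs in $\N$ are exactly the short ones, and ``$X\in\M_*$'' is $\Sigma^1_2$ over $\N$. For $\psi$ in $\Sigma^1_1$, the statement $(\exists X)(\forall Y)\psi$ holds in $\M_*$ if and only if $\N$ satisfies
\[
 (\exists X)\bigl(X\in\M_*\wedge(\forall Y)(Y\in\M_*\to\psi)\bigr),
\]
which is $\Sigma^1_3$. So $Y_*$ and its complement are $\Sigma^1_3$ over $\N$, and hence r.e.\ in $D_2(W)$.
\end{proof}

We must also prevent our $\om$-model from mistaking other models for $\beta$-models.

\begin{Lemma}\label{lem:desc}
Let $\N$ be an $\om$-model of $\PCA$, and let $L\in\N$ be an illfounded linear order that is a wellorder in $\N$. If $L\le_TZ$ and $Y\not\le_TZ$, then $L$ has a descending sequence $f$ with $Y\not\le_TZ\oplus f$.
\end{Lemma}

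\begin{proof}
We may assume that $L$ has a greatest element. First, every illfounded interval $[b,a)$ splits into two illfounded intervals $[b,c)$ and $[c,a)$. For otherwise exactly one of the two is illfounded, for each $c\in[b,a)$. Wellorders are comparable in $\N$, so $[b,c)$ is then illfounded if and only if it is the longer of the two in $\N$. The set of such $c$ would belong to $\N$, yet it is nonempty and has no least element.

We build $f$ using pairs $(p,b)$, where $p$ is a finite descending sequence whose last term $a$ makes $[b,a)$ illfounded. The pair commits $f$ to extend $p$ and to stay at or above $b$. Given such a pair and an index $i$, split $[b,a)$ at $c$. Consider the finite descending extensions $q$ of $p$ whose new terms lie in $[c,a)$. For each of them, $(q,b)$ is again a permitted pair.

If some $q$ gives a convergent computation $\{i\}^{Z\oplus q}(n)\ne Y(n)$, pass to $(q,b)$. If not, then for some $n$ no $q$ gives a convergent computation, since otherwise $Z$ would compute $Y$. In that case pass to $(p,c)$. Either way $\{i\}^{Z\oplus f}\ne Y$. Between these steps, lengthen the sequence by splitting again and appending the splitting point.
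\end{proof}

We use two basis theorems of Jockusch and Soare \cite{JS}, in relativized form. An infinite binary tree recursive in $Z$ has a branch $f$ with $Y\not\le_TZ\oplus f$, for any given $Y\not\le_TZ$. It also has a branch $f$ such that every function recursive in $Z\oplus f$ is dominated by one recursive in $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:wkl}]
(1) By Lemma~\ref{lem:cone}, choose a code for $\M_*$ whose $\Pi^1_1$ diagram $Z_0$ does not compute $Y_*$. Build $Z_0\le_TZ_1\le_T\cdots$, none computing $Y_*$, so that the Turing ideal $\mathcal S$ they generate has two properties.
\begin{itemize}
\item Every infinite binary tree in $\mathcal S$ has a branch in $\mathcal S$.
\item If $\mathcal S$ contains a code of an $\om$-model $\N$ of $\PMI$ that is not a $\beta$-model, then $\mathcal S$ contains a descending sequence in some wellorder of $\N$.
\end{itemize}
The first is arranged by the first basis theorem. The second is arranged by Lemma~\ref{lem:desc}, applied to the Kleene--Brouwer order of a tree in $\N$ that has branches but none in $\N$.

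Then $\mathcal S\models\WKL$, and $\mathcal S\models\DET$ by Theorem~\ref{thm:strat}. If $\mathcal S$ believes that $W$ codes a $\beta$-model of $\PMI$, then this is true. So $D_2(W)$ computes $Y_*$ by Lemma~\ref{lem:two}, and is not in $\mathcal S$.

(2) Downey, Greenberg and Miller \cite{DGM} proved that for each countable $\om$-model of $\WKL$, some oracle computes a list of exactly its sets but no list of exactly its functions. Let $W$ be such a list of the sets of $\M_*$.

No $h\le_TW$ eventually dominates all functions in $\M_*$. For given such an $h$, let $f_{i,k}(n)$ be the least $m\le h(n)+k$ with $\la n,m\ra\in(W)_i$, and set $f_{i,k}$ to $0$ from the first $n$ at which there is no such $m$. The $f_{i,k}$ would list exactly the functions in $\M_*$. By iterating the second basis theorem, we get an $\om$-model $\mathcal S$ of $\WKL$ that contains $W$ and still contains no function eventually dominating all those of $\M_*$.

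Suppose $\G$ is determined in $\mathcal S$. Since $\M_*\subseteq\mathcal S$, Remark~\ref{rem:local} applies to the strategy that wins in $\mathcal S$. If it is I's, then the reals $x_{p,q}$ include $x_s$ for every short $s$. If it is II's, then her reals in the runs defining the ladders $\B_p$ include, for every short $s$, some $x_t$ with $s\le_Tt$. In either case the strategy computes a sequence of functions such that each function of $\M_*$ is eventually dominated by one of them. The diagonal maximum of this sequence lies in $\mathcal S$ and eventually dominates every function of $\M_*$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J.~P. Aguilera and T.~Kouptchinsky, \emph{The limits of determinacy in higher-order arithmetic}, arXiv:2411.04786.

\bibitem{AW} J.~P. Aguilera and P.~D. Welch, \emph{Determinacy on the edge of second-order arithmetic}, preprint, 2023, as cited in \cite{AK}.

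\bibitem{BHP} R.~Boyd, G.~Hensel and H.~Putnam, \emph{A recursion-theoretic characterization of the ramified analytical hierarchy}, Trans. Amer. Math. Soc. 141 (1969), 37--62.

\bibitem{Da} M.~Davis, \emph{Infinite games of perfect information}, Ann. of Math. Studies 52 (1964), 85--101.

\bibitem{DGM} R.~Downey, N.~Greenberg and J.~S. Miller, \emph{Generic Muchnik reducibility and presentations of fields}, Israel J. Math. 216 (2016), 371--387.

\bibitem{Fr} H.~Friedman, \emph{Higher set theory and mathematical practice}, Ann. Math. Logic 2 (1971), 325--357.

\bibitem{Ha} S.~Hachtman, \emph{$\Sigma^0_3$ determinacy and $\boldsymbol{\Pi}^1_2$ monotone induction}, arXiv:1509.02446.

\bibitem{JS} C.~G. Jockusch and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. 173 (1972), 33--56.

\bibitem{Ma} D.~A. Martin, \emph{$\Pi^1_2$ monotone inductive definitions}, Cabal Seminar 77--79, Lecture Notes in Math. 839, Springer, 1981.

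\bibitem{MS} A.~Montalb\'an and R.~A. Shore, \emph{The limits of determinacy in second order arithmetic}, Proc. London Math. Soc. 104 (2012), 223--252.

\bibitem{MS2} A.~Montalb\'an and R.~A. Shore, \emph{The limits of determinacy in second order arithmetic: consistency and complexity strength}, Israel J. Math. 204 (2014), 477--508.

\bibitem{Ri} L.~J. Richter, \emph{Degrees of structures}, J. Symbolic Logic 46 (1981), 723--731.

\bibitem{Si} S.~G. Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{St} J.~R. Steel, \emph{Determinateness and subsystems of analysis}, Ph.D. thesis, University of California, Berkeley, 1977.

\bibitem{Ta} K.~Tanaka, \emph{Weak axioms of determinacy and subsystems of analysis II ($\Sigma^0_2$ games)}, Ann. Pure Appl. Logic 52 (1991), 181--193.

\bibitem{We} P.~D. Welch, \emph{Weak systems of determinacy and arithmetical quasi-inductive definitions}, J. Symbolic Logic 76 (2011), 418--436.

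\bibitem{We2} P.~D. Welch, \emph{$G_{\delta\sigma}$-games and generalized computation}, arXiv:1509.09135.

\bibitem{We3} P.~D. Welch, \emph{Higher type ITTM-recursion and determinacy of infinite games}, arXiv:2606.24640.

\end{thebibliography}

\end{document}
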